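# Ultraviolet Anomalous Scaling of a Passive Scalar is Governed by the Strain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact dependence on the inner scale of the correlation functions of spin-$l$ gradient fields in Kraichnan's model, in every dimension $d\ge2$ and without perturbation theory. This dependence has been attributed to the two-point zero-mode exponents $\beta_l$. We prove that for $l\ge4$ these exponents are subleading. The leading exponent is $\min(2\zeta_2,\beta_2)+(l/2-1)\zeta_2$ for one field and $\min(3\zeta_2,2\beta_2)+(l/2-1)\zeta_2$ for two, so ultraviolet exponents do not add. We obtain the amplitudes and the crossover functions, and prove that the four-point amplitudes do not vanish. For Kolmogorov scaling each of these correlation functions is an explicit operator acting on a correlation function of the dissipation rate, which fixes its dependence on the outer scale as well.

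---

The small-scale statistics of a scalar $T$ mixed by turbulence remember the outer scale $L$. For the dissipation rate $\epsilon=\kappa|\nabla T|^2$ this is expressed by

$$\langle\epsilon(\mathbf R)\epsilon(0)\rangle\simeq\bar\epsilon^{\,2}(L/R)^{\mu}.\tag{1}$$

In Kraichnan's model [1] this infrared anomaly was traced to zero modes [2,3]. L'vov, Podivilov and Procaccia [4] argued that generic local fields also remember the inner scale $\eta$. They fused two points into a field of even spin $l$, and assigned a factor $(\eta/R)^{\beta_l}$ to each such field in a correlation function. With $\zeta\equiv\zeta_2$ the second-order scaling exponent, $\beta_l$ is the positive root of

$$I_l(x)=x(x+d-\zeta)-\frac{d+1-\zeta}{d-1}\,l(l+d-2).\tag{2}$$

These exponents, the expansion around close pairs of points, and the ultraviolet anomaly of the $l=2$ field go back to [3,5]. Anomalous exponents in the anisotropic sectors were later computed perturbatively [6,7]. Rigorous results include bounds on the multipoint functions [8] and regularity thresholds for the scalar [9,10]. To our knowledge they do not include the fusion exponents of the individual spins.

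The argument of [4] drops the coupling of the fused pair to the large-scale strain, which is small by a factor $(\eta/R)^\zeta$. But the strain raises the spin by two, so it competes with the zero modes of higher spin. Strain as a source of small-scale anisotropy is Lumley's idea [11], and Falkovich and Fouxon [12] treated the coupling of two distant pairs to first order. In this Letter we prove that its repeated action gives the leading term. For $k=1$ or $2$ fields of spin $l=2n\ge2$, the exponent $k\beta_l$ is replaced by

$$\tau_n=\min\{(k+1)\zeta,\;k\beta_2\}+(n-1)\zeta .\tag{3}$$

Take $d=3$, $\zeta=2/3$ and $l=2,4,6$. For one field (3) gives $4/3,\,2,\,8/3$ instead of $2.20,\,4.72,\,7.28$. For two fields it gives $2,\,8/3,\,10/3$ instead of $4.41,\,9.45,\,14.56$.

We begin with the local fields. Let $\mathbf z$ be a complex vector with $\mathbf z\cdot\mathbf z=0$, which selects traceless tensors, and put

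$$\Psi(\boldsymbol\rho,\mathbf y)=\big[T(\mathbf y+\tfrac{\boldsymbol\rho}2)-T(\mathbf y-\tfrac{\boldsymbol\rho}2)\big]^2,\qquad L_{l,p}(\mathbf y)=(\mathbf z\cdot\nabla_\rho)^l\,\nabla_\rho^{2p}\,\Psi\big|_{\rho=0}.\tag{4}$$

Up to normalization and total derivatives of $T^2$, these are the fields of [4]. For example, $L_{2,0}=2(\mathbf z\cdot\nabla T)^2$. We study

$$\begin{aligned}k=1:&\quad u=\langle\Psi(\boldsymbol\rho_1,\mathbf y_1)T(\mathbf x_3)\cdots T(\mathbf x_N)\rangle,&&E=\langle\epsilon(\mathbf y_1)T(\mathbf x_3)\cdots T(\mathbf x_N)\rangle,\\ k=2:&\quad u=\langle\Psi(\boldsymbol\rho_1,\mathbf y_1)\Psi(\boldsymbol\rho_2,\mathbf y_2)\rangle,&&E=\langle\epsilon(\mathbf y_1)\epsilon(\mathbf y_2)\rangle.\end{aligned}\tag{5}$$

Here $N\ge4$ is even, and $N=4$ when $k=2$. The letter $y$ stands for all the $\mathbf y_i$ and $\mathbf x_j$, modulo translations.

The part of a function $f$ that has spin $2n$ in every $\boldsymbol\rho_i$ is a harmonic polynomial in each $\boldsymbol\rho_i$, with coefficients depending on the lengths $\rho_i$. Substituting null vectors $\mathbf z_i$ into the polynomials defines the *component* $f_{[n]}(\rho_1,\dots,\rho_k)$. Up to positive factors, the correlation functions of the $L_{2n,p}$ are the Taylor coefficients of $u_{[n]}$ in the $\rho_i^2$.

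Next we specify the model. Let $0<\zeta<2$ and $\xi=2-\zeta$. The velocity is Gaussian and incompressible. Its increments across $\mathbf x$ have covariance $2\delta(t-t')[g(\mathbf x)-g(0)]$, where

$$g=a\,\hat{\mathbf x}\hat{\mathbf x}+\Big(a+\frac{xa'}{d-1}\Big)(1-\hat{\mathbf x}\hat{\mathbf x}),\qquad a(x)=(x^2+\eta^2)^{\xi/2},\qquad 2\kappa=\eta^\xi .\tag{6}$$

This Batchelor-type cutoff makes all the fields (4) well defined. It is realizable because $a-a(0)$ is a positive mixture of the functions $1-e^{-sx^2}$. The source is Gaussian and white in time. Its covariance $\chi\not\equiv0$ is a radial, nonnegative, analytic Schwartz function, such as $e^{-x^2/L^2}$. The stationary $N$-point function obeys [1–3]

$$\mathcal MF_N\equiv-\sum_{i<j}g^{\alpha\beta}(\mathbf x_i-\mathbf x_j)\,\partial_{i\alpha}\partial_{j\beta}F_N=-\sum_{i<j}\chi(x_{ij})F_{N-2},\tag{7}$$

with the points $i,j$ omitted from $F_{N-2}$. The two-point operator $B=g(\boldsymbol\rho):\nabla\nabla$ acts on components of spin $l$ as

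$$B_l=\rho^{1-d-2l}\,\partial_\rho\,\rho^{d+2l-1}a\,\partial_\rho-\frac{l(l-1)}{d-1}\frac{a'}{\rho}.\tag{8}$$

We write $\mathcal B$ and $\mathcal B_l$ for the sums of these operators over the $k$ pairs, and $D=\prod_i\rho_i^{-1}\partial_{\rho_i}$.

The strain enters through an operator $\mathcal S$. At $\eta=0$ the vector $(\mathbf z\cdot\nabla)\,\mathbf z\cdot g$ equals

$$\mathbf s(\mathbf x)=\frac{\xi\,x^{-\zeta}}{d-1}(\mathbf z\cdot\mathbf x)\big[(d-\zeta)\mathbf z+\zeta(\mathbf z\cdot\hat{\mathbf x})\hat{\mathbf x}\big].$$

For $k=1$ let $\mathcal S=\sum_{j\ge3}\mathbf s(\mathbf x_j-\mathbf y_1)\cdot\nabla_j$. For $k=2$ let $\mathcal S$ be multiplication by $(\mathbf z_1\cdot\nabla)(\mathbf z_2\cdot\nabla)\,\mathbf z_1\cdot g\,\mathbf z_2$ at $\mathbf R=\mathbf y_1-\mathbf y_2$ and $\eta=0$, that is, by

$$\Gamma(\mathbf R)=\frac{\xi R^{-\zeta}}{d-1}\big[(d-\zeta)v^2-\zeta(d-\zeta-2)v\tilde v-\zeta(\zeta+2)\tilde v^2\big],\tag{9}$$

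where $v=\mathbf z_1\cdot\mathbf z_2$ and $\tilde v=(\mathbf z_1\cdot\hat{\mathbf R})(\mathbf z_2\cdot\hat{\mathbf R})$.

The crossover functions $f_n$ are defined at $\eta=1$ by the recursion

$$\mathcal B_{2n}f_n=-Df_{n-1},\qquad |f_n|\prod_i\rho_i^{2n}\le C\prod_i(1+\rho_i)^{\tau_n/k}.\tag{10}$$

Its starting point, and the amplitude $A$, depend on which term gives the minimum in (3).

- **Case I**, $(k+1)\zeta<k\beta_2$. Start from $f_0=\prod_i[(1+\rho_i^2)^{\zeta/2}-1]/(d\zeta)$, and put $A=4^k\mathcal SE$.
- **Case II**, $(k+1)\zeta>k\beta_2$. Start from $f_1=\prod_i\phi(\rho_i)$, and put $A=\eta^{k(2-\beta_2)}u_{[1]}(0)$.

Here $\phi={}_2F_1\big(1-\frac{\beta_2}2,\,1+\frac{\beta_2+d-\zeta}2;\,2+\frac d2;\,-\rho^2\big)$ is the regular solution of $B_2\phi=0$. It increases from $1$ and grows like $\rho^{\beta_2-2}$. In three dimensions Case I means $\zeta<(\sqrt{177}-9)/4\approx1.08$ for $k=1$, and $\zeta<\sqrt{41}-5\approx1.40$ for $k=2$.

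Our main result is the following. *In both cases, for every $n\ge1$ there is a $\delta>0$ such that*

$$u_{[n]}=\eta^{\tau_n-2kn}f_n(\rho/\eta)\;\mathcal S^{\,n-1}A+O\big(r^{\tau_n-2kn+\delta}\big),\tag{11}$$

*where $r_i=(\rho_i^2+\eta^2)^{1/2}$ and $r=\max r_i$. The estimate is uniform for $y$ in a compact set of distinct points. It holds for all small $r$ if $k=1$, and for $\rho_i=O(\eta)$ if $k=2$. It may be differentiated, at the cost of a factor $1/r$ for each $\rho$-derivative. The amplitude $A$ and its derivatives stay bounded as $\eta\to0$.*

*The exponents are sharp in the following sense.*

1. *For $N=4$ and every relatively compact open set $\mathcal O$ of configurations, $\liminf_{\eta\to0}\sup_{y\in\mathcal O,\,|\mathbf z_i|=1}|\mathcal S^{n-1}A|>0$.*
2. *Each $f_n$ is analytic and $f_1(0)>0$. Unless $k=1$, $\zeta=1$ and $n\ge2$, we have $f_n\not\equiv0$, and for $k=1$ also $f_n\sim c_n\rho^{\tau_n-2n}$ at infinity with $c_n\neq0$.*
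3. *For $k=1$ and $\zeta<1$, the function $(-1)^{n-1}f_n$ is positive and decreasing for every $n\ge1$.*

We now prove these statements. Since $I_l(l)<0<I_2(2+\xi)$, we have $\beta_l>l$ for $l\ge2$, and $\beta_2<2+\xi$. Hence $\tau_1\le k\beta_2$, and $\tau_n<2kn<k\beta_{2n}$ for $n\ge2$. We also set $\tau_0=k\zeta$.

Let $r_-=\min r_i$. We write $f\prec w$ if $|\mathcal Df|\le Cwr_-^{-\theta}$ for every $\theta>0$ and every product $\mathcal D$ of the operators $r_i\nabla_{\rho_i}$ and $\partial_y$, with $C$ independent of $\eta$. We write $f\preceq w$ if $\big(\prod_ir_i\nabla_{\rho_i}\big)f\prec w$. The two notions agree when $f$ has no spin-zero part in any $\boldsymbol\rho_i$. Domains may shrink, and $\delta$ may decrease, finitely many times.

A *cell* is a region in which each $\boldsymbol\rho_i$ varies by a small multiple of $r_i$ and $y$ varies by a small constant. In variables scaled to the cell,

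$$\|f\|_{C^j}\le C\|f\|_{C^0}^{1-j/m}\|f\|_{C^m}^{j/m}.\tag{12}$$

So once $f\prec1$ is known, a bound $f\prec r^\tau$ needs to be checked only without derivatives.

The first ingredient is regularity that is uniform in $\eta$.

**(A)** *If $f$ is uniformly bounded and $\mathcal Mf\prec1$, then $f\prec1$. The same holds with $\mathcal B$ in place of $\mathcal M$.*

By incompressibility $\mathcal M$ has divergence form. Consider its matrix in the frame $(r_i^{\xi/2}\nabla_{\rho_i},\partial_y)$. The $\rho_i$ blocks are comparable to the identity, and the off-diagonal blocks are $O(r^{\zeta/2})$. As $r\to0$ the $y$ block tends to a multiple of the form

$$\int\Big|\sum_j\Pi_{\mathbf q}\mathbf p_j\,e^{i\mathbf q\cdot\mathbf x_j}\Big|^2q^{-d-\xi}\,d\mathbf q ,\qquad\sum_j\mathbf p_j=0,$$

for $N-k$ distinct points, where $\Pi_{\mathbf q}$ is the transverse projector. This form is positive, because a nonzero sum of vector point masses is never curl-free (compare [8]). The matrix is therefore uniformly positive for small $r$. All its derivatives $\mathcal D$ are bounded.

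Fix a cell, and let $\lambda$ be $1$ or one of the values $r_i$ there. Measure $\boldsymbol\rho_i$ in units of $\lambda$ if $r_i<\lambda/10$, and in units of $r_i^{\xi/2}\lambda^{\zeta/2}$ otherwise. Measure $y$ in units of $\lambda^{\zeta/2}$. The equation keeps its form, and its source is multiplied by $\lambda^\zeta$. The coefficients are uniformly smooth in all variables except the $\boldsymbol\rho_i$ of the first kind, and the energy controls the gradient in these smooth variables. Differentiating the equation and iterating the local energy inequality bounds all derivatives in them in $L^2$.

The choice $\lambda=1$ handles $\partial_y^m$, and $\lambda=r_i$ handles $r_i^m\nabla_{\rho_i}^m$. Each of these pure derivatives thus has mean square at most $C_mr_-^{-2d}$ on the cell. By Sobolev embedding every $\mathcal Df$ is $O(r_-^{-d})$, and (12) gives (A).

To apply (A), note that $F_N$ is a sum over pairings of expectations of products of $\int_0^\infty\chi(|\mathbf x_i(t)-\mathbf x_j(t)|)\,dt$ along particle paths. Hölder's inequality and the Markov property give $F_N\le C_N(\sup F_2)^{N/2}$. Moreover

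$$\psi(\rho)\equiv-\frac{F_2'}{\rho}=\frac1{a\rho^d}\int_0^\rho\chi\,s^{d-1}ds ,\tag{13}$$

so $F_2$ is bounded uniformly in $\eta$. Induction on $N$, with ordinary elliptic regularity at distinct points, gives $F\equiv F_N\prec1$.

Next we remove the total derivatives of $T^2$. Put $\vartheta_i=\frac12\boldsymbol\rho_i\cdot\nabla_{y_i}$ and $G=\prod_i\operatorname{sech}(\vartheta_i)\,F$. Here and below, Taylor series in $\boldsymbol\rho_i$ are truncated at a high order. Since $F\prec1$, the remainders are $\prec$ any prescribed power of $r$, and we omit them.

Conjugation by $\cosh\vartheta_i$ turns the term of $\mathcal M$ internal to pair $i$, which is $B-\frac14g(\boldsymbol\rho_i):\nabla_{y_i}\nabla_{y_i}$, into $B+\tanh(\vartheta_i)\,\nabla_{y_i}\cdot g(\boldsymbol\rho_i)\nabla_{\rho_i}$. The other terms of $\mathcal M$ have uniformly smooth coefficients and are of at most first order in each $\boldsymbol\rho_i$.

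If $f$ is independent of $\boldsymbol\rho_i$, then $\cosh(\vartheta_i)f$ is a symmetric sum of two functions, each depending on only one point of the pair. The operator (7) preserves such sums. It follows that a term of the conjugated operator without $\nabla_{\rho_i}$ does not depend on $\boldsymbol\rho_i$. Hence

$$(\mathcal B+V)G=-\Phi,\qquad V=\sum Z_1\cdots Z_kY.\tag{14}$$

The sum is finite, and each $Y$ is a differential operator in $y$ with uniformly smooth coefficients. Each $Z_i$ is either $1$, or a monomial of degree $2j_i+1$ in $\boldsymbol\rho_i$ times a component of $\nabla_{\rho_i}$ or of $g(\boldsymbol\rho_i)\nabla_{\rho_i}$. Put $j_i=0$ when $Z_i=1$, and $j=\max j_i$. Such a term changes each spin by at most $2j+2$. It turns a bound $\preceq w$ into $\preceq r^{2j}w$, with an extra factor $r^\xi$ if it contains $g(\boldsymbol\rho_i)$.

The transformed source $\Phi$ has three kinds of terms. Some are uniformly smooth in the $\boldsymbol\rho_i$. Some are isotropic in the $\boldsymbol\rho_i$ and are $\preceq r^{k\zeta}$ by (13). For $k=1$ there are also smooth multiples of the function $G$ for $N-2$ points, which we control by induction on $N$.

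The second ingredient is a maximum principle. We say that a radial operator $H$ has *threshold* $b$ if $Hr^x\le C_xr^{x-\zeta}$ for all $x$, with $C_x<0$ for $0\le x<b$ and for slightly negative $x$.

On the coefficient of a spherical harmonic of degree $l\ge2$, the operator $B$ multiplies $r^x$ by

$$r^{-\zeta}\Big[xd+x(x-\zeta)w-l(l+d-2)\Big(\frac1w+\frac{\xi}{d-1}\Big)\Big],\qquad w=\frac{\rho^2}{r^2}.$$

The bracket increases with $w$ and equals $I_l(x)$ at $w=1$. So the threshold is $\beta_l$, and the same constants serve for all higher harmonics.

To factor out a zero mode we use a Darboux transformation. For a weight $m(\rho)$ let $M=\int_0^\rho m$, $H_m=m^{-1}\partial\, ma\,\partial$ and $X_m=(ma/M)\partial$. Direct differentiation gives

$$X_mH_m=a\Big(\partial^2+\frac\nu\rho\partial\Big)X_m,\qquad\nu=\frac{2\rho m}{M}-\frac{\rho m'}{m},$$

$$a\Big(\partial^2+\frac\nu\rho\partial\Big)r^{-\sigma}=-\sigma\,[1+\nu-(\sigma+2)w]\,r^{-\sigma-\zeta}.\tag{15}$$

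We need three weights. In each case $\nu$ is bounded. Put $\phi_\eta=\eta^{\beta_2-2}\phi(\rho/\eta)$, which is comparable to $r^{\beta_2-2}$.

- For $m_0=\rho^{d-1}$ we have $H_{m_0}=B_0$ and $\nu=d+1$. The transformed operator is $H_{m_1}$, with $m_1=\rho^{d+1}/a$.
- For $m_1$ the local exponent $\rho m_1'/m_1$ lies between $d-1+\zeta$ and $d+1$. Hence $\rho m_1/M\ge d+\zeta$. For $X_{m_1}$ we use (15) when $\sigma\le0$. When $0<\sigma<d+\zeta$ we replace $r^{-\sigma}$ by

$$\int_\rho^\infty\frac{m_1}{M^2}(s)\int_0^s\Big(\frac{M^2}{m_1a}\,r^{-\sigma-\zeta}\Big)(s')\,ds'\,ds .$$

  Since $M$ is comparable to $\rho m_1$, this function is comparable to $r^{-\sigma}$, and the transformed operator maps it exactly to $-r^{-\sigma-\zeta}$. This replacement is understood below.
- For $m_2=\rho^{d+3}\phi_\eta^2$ we have $H_{m_2}=\phi_\eta^{-1}B_2\phi_\eta$. Integrating $B_2\phi=0$ once gives $0\le\rho\phi'/\phi\le2\xi/[(d-1)(d+2)]<1$. Hence $\nu\ge d+3$.

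Write $X_j$ for $X_{m_j}$. Since $\zeta<d$ and $\beta_2+\zeta<4\le d+2$, the following operations on one variable turn $B$ into radial operators with these thresholds:

| Operation | Threshold |
|---|---|
| coefficient of a harmonic of degree $\ge l\ge2$ | $\beta_l$ |
| $r^\zeta X_0f_{[0]}$ | $\zeta$ |
| $r^{2\zeta}X_1X_0f_{[0]}$ | $2\zeta$ |
| $r^{\beta_2+\zeta}X_2(f_{[1]}/\phi_\eta)$ | $\beta_2+\zeta$ |

**(B)** *Let $f$ be even in each $\boldsymbol\rho_i$. Obtain $q$ from $f$ by applying one of these operations in each variable, with thresholds $b_i$. If $f\preceq1$, $\mathcal Bf\preceq r^{\tau-\zeta}$ and $0<\tau\le\sum b_i$, then $q\prec r^\tau$.*

The operations turn $\preceq$ into $\prec$. So $q\prec1$ and $\sum H^{(i)}q\prec r^{\tau-\zeta}$, where $H^{(i)}$ are the radial operators. Take $0<\tau'<\tau$. For $k=1$ let $W=r^{\tau'}$. For $k=2$ choose $0\le x_i<b_i$ with $x_1+x_2=\tau'$, and for small $\theta$ let

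$$W=\Lambda\,r_1^{x_1}r_2^{x_2}+r_1^{\tau'+\theta}r_2^{-\theta}+r_2^{\tau'+\theta}r_1^{-\theta}.$$

If $t=r_2/r_1\le1$, then

$$\sum H^{(i)}W\le r_1^{\tau'+\theta}r_2^{-\theta-\zeta}\big[Ct^\zeta+Ct^{\tau'}-c-c\Lambda t^{x_2+\theta}\big].$$

The bracket is below $-c/2$ when $\Lambda$ is large, and the case $t\ge1$ is symmetric. A large multiple of $W$ therefore dominates both the source and the outer boundary values. The ends $\rho_i=0$ cause no difficulty, since harmonic coefficients vanish there and the other quantities are smooth and even. The maximum principle gives $|q|\le CW$, and (12) gives (B). The bounds can be summed over harmonics, because all angular derivatives of the data are controlled.

The third ingredient identifies the start of the recursion (10). Define

$$h=\Big(\prod_iX_0^{(i)}\Big)f_{[0]},\ \ b=\zeta\quad\text{(Case I)};\qquad h=\frac{f_{[1]}}{\prod_i\phi_\eta(\rho_i)},\ \ b=\beta_2\quad\text{(Case II)}.$$

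**(C)** *Let $f\preceq1$ and $(\mathcal B+V)f\preceq r^{k\zeta}$, with any $V$ of the form (14). Then $f\preceq r^{k\zeta}$. The value $h(0)$ and its $y$-derivatives are bounded, and*

$$[h-h(0)]\prod_ir_i^{\,b}\prec r^{(k+1)\zeta}.\tag{16}$$

The first two operations together control $\prod r_i\nabla_{\rho_i}f$. Applying (B) to them $k$ times gives $f\preceq r^{k\zeta}$, and then $\mathcal Bf\preceq r^{k\zeta}$. Now use the operation of threshold $b+\zeta$ in variable $i$, and the one of threshold $b$ in the other variable if there is one. This gives $(\prod_jr_j^b)\,r_i\nabla_{\rho_i}h\prec r^{(k+1)\zeta}$. Integrate in the smaller $\rho_i$ up to the diagonal, and then along the diagonal. The last integral converges because $(k+1)\zeta>kb$. This proves (C). In particular $G\preceq r^{\tau_0}$.

We can now climb in spin. Let $Q_n$ project on spins $\ge2n$ in every variable, let $P_n$ project on spin $2n$ in every variable, and let $Q_n'=Q_n-P_n$. We claim that

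$$Q_nG\preceq r^{\tau_n},\qquad Q_n'G\preceq r^{\tau_n+\delta}.\tag{17}$$

For $n=0$ the second bound follows from (B), since $\beta_2>\zeta$. Let $n\ge1$, and consider a term of $V$ with index $j<n$. Its contribution to $Q_nVG$ involves only $Q_{n-j-1}G$, and

$$\tau_{n-j-1}+2j\ge\tau_n-\zeta+j\xi .\tag{18}$$

Its contribution to $Q_n'VG$ involves only $Q'_{n-j-1}G$, so it gains a further $r^\delta$. Terms with $j\ge n$ are $\preceq r^{\tau_0+2n}\le r^{\tau_n}$. The smooth terms of $\Phi$ contribute $r^{2kn}$, and $2kn>\tau_n-\zeta$. Those with $N-2$ points contribute $r^{\tau_n}$. Thus (B) gives (17).

The same count shows which terms of $P_nVG$ are not $\prec r^{\tau_n-\zeta+\delta}$. They must have $j=0$, contain no $g(\boldsymbol\rho_i)$, and act on $P_{n-1}G$. They must therefore raise every spin, so each $Z_i$ has the form $\rho_i^\gamma\partial/\partial\rho_i^\alpha$. Conjugation does not change such terms, and we read them off from (7):

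$$\sum_{j\ge3}\rho^\gamma\,\partial_\gamma g^{\alpha\beta}(\mathbf x_j-\mathbf y_1)\,\frac{\partial}{\partial\rho^\alpha}\partial_{j\beta}\quad(k=1),\qquad \rho_1^\gamma\rho_2^{\gamma'}\,\partial_\gamma\partial_{\gamma'}g^{\alpha\beta}(\mathbf R)\,\frac{\partial^2}{\partial\rho_1^\alpha\partial\rho_2^\beta}\quad(k=2).$$

The spin rises only when the derivative acts on the radial factor. Setting $\eta=0$ in the coefficients costs $O(\eta^2)$. Hence

$$\big(\mathcal B_{2n}G_{[n]}+\mathcal S\,DG_{[n-1]}\big)\prod_ir_i^{2n}\prec r^{\tau_n-\zeta+\delta}.\tag{19}$$

This is the recursion (10), which we now solve. Whenever it is used, $\tau_n/k<\beta_{2n}$. So $W=\prod r_i^{\tau_n/k}$ satisfies $\mathcal BW\le-cWr_-^{-\zeta}$ in this spin sector. By induction the source $Df_{n-1}\prod\rho_i^{2n}$ is at most $C(r/r_-)^\theta\prod r_i^{\tau_{n-1}/k}\le CWr_-^{-\zeta}$. Dirichlet problems on growing balls then yield a solution. Comparison with $\prod r_i^{\tau_n/k+\theta}$ shows that it is unique. Applying (A) at scale $r$, and then (12), bounds the derivatives $\mathcal D$ of $f_n\prod r_i^{2n}$ by $CW(r/r_-)^\theta$. This closes the induction.

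Now compare $G_{[n]}$ with $\eta^{\tau_n-2kn}f_n(\rho/\eta)$ multiplied by $\mathcal S^nh(0)$ in Case I, or by $\mathcal S^{n-1}h(0)$ in Case II. Equation (16) bounds the difference at the starting level. At each later level, (19) and (B) show that the difference times $\prod r_i^{2n}$ is $\prec r^{\tau_n+\delta}$.

To return to $u$, let $J_i$ set $\boldsymbol\rho_i=0$. Then

$$u=\prod_i2(\cosh\vartheta_i\,J_i-1)\,F=(-2)^k\prod_i\cosh\vartheta_i\,(1-J_i)\,G .$$

In the stated ranges of $\rho$ we have $\prod(1-J_i)G\prec r^{\tau_0}$. A factor $\vartheta_i^{2j}$ changes the spin by at most $2j$ and gains $r^{2j}$. By (17), all terms with $j\ge1$ therefore belong to the error. Evaluating the starting level at $\rho=0$ identifies $(-2)^kh(0)$, up to $O(\eta^\delta)$, with $4^kE$ in Case I and with $A$ in Case II. This proves (11).

We turn to statement 1. Take any sequence $\eta\to0$, and pass to a subsequence along which $h(0)$ converges locally with all derivatives. We show that the limit is analytic in $y$, and that the limiting amplitude is nonzero somewhere. Since the space of distinct points is connected, the amplitude then cannot vanish on an open set.

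For $N=4$ the coefficients and the source of (7) are analytic in $y$, uniformly in $\eta$. Iterating the energy inequality of (A) on nested domains, as in [13], gives $\|\partial_y^mF\|_{L^2}\le C^{m+1}m!$. Let $h_\lambda$ be a smooth average of $h$ over $\lambda\le\rho_i\le2\lambda$, with $\lambda\ge\eta$. It extends to a fixed complex neighborhood, where it is $O(\lambda^{-C})$. For real $y$ it differs from $h(0)$ by $O(\lambda^\delta)$, by (16). Both bounds pass to the limit. The two-constants theorem then makes the dyadic series $\sum(h_\lambda-h_{\lambda/2})$ converge in a smaller complex neighborhood. So the limit is analytic.

To find a nonzero value we use the geometry of [12]. Group the four points into two pairs with $\mathbf y_1-\mathbf y_2=R\mathbf e$, where $|\mathbf e|$ is near $1$ and $R\to\infty$ at fixed $L$. Derivatives in $y$ now refer to $\mathbf e$, and the symbols $\prec,\preceq$ allow a factor $R^\theta$. With $G^c=G-F_2(\rho_1)F_2(\rho_2)$, Eq. (14) becomes

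$$\mathcal BG^c=-R^{-\zeta}V_\infty G-R^{-2}V'G,\tag{20}$$

up to smooth terms that decay faster than any power of $R$. Here $V_\infty$ collects the terms with $j=0$ and no $g(\boldsymbol\rho_i)$, taken at $\eta=0$, and $V'$ again has the form (14).

Let $\Theta>0$ solve $\mathcal B_2\Theta=-\psi(\rho_1)\psi(\rho_2)$. It is constructed like $f_n$, with the barrier $(r_1r_2)^{\zeta/2}$. Let $G^1$ be the function of spins $(2,2)$ with component $R^{-\zeta}\Gamma(\mathbf e)\Theta$, so that $\mathcal BG^1=-R^{-\zeta}Q_1V_\infty(F_2F_2)$.

Measure lengths in units of $R$, apply (A) to $F-F_2F_2$, and then apply (B) twice. This gives

$$G^c\preceq(r/R)^\zeta,\qquad Q_1G-G^1\prec(r/R)^{\zeta+\delta},\qquad\delta=\min(\zeta,\xi).\tag{21}$$

Return to $r=O(1)$. For $k=2$ apply (C) successively to $G$, to $R^\zeta G^c$, and to $R^{\zeta+\delta}(Q_1G-G^1)$. Equation (21) supplies the initial bounds. Through (20), the conclusion of each step bounds the source of the next. So each of the three functions has $h(0)=O(R^\theta)$. For $G$ itself this yields

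$$h(0)=\chi(0)^2+o(1)\ \ \text{(Case I)},\qquad R^\zeta h(0)=\Gamma(\mathbf e)\frac{\Theta(0,0)}{\phi_\eta(0)^2}+o(1)\ \ \text{(Case II)},$$

uniformly in $\eta$.

For $r\le1$ we have $\psi/\phi_\eta\ge cr^{\zeta-\beta_2}\ge c$ and $H_{m_2}r^\zeta\le C$. The maximum principle therefore gives

$$\frac{\Theta}{\phi_\eta(\rho_1)\phi_\eta(\rho_2)}\ge c\,(1-r_1^\zeta-r_2^\zeta).\tag{22}$$

Since $\Gamma\not\equiv0$, statement 1 follows for $k=2$.

For $k=1$ only the first pair is conjugated. This changes $G$ by a term $\prec R^{-2}$ and preserves (20), with $\boldsymbol\rho_2\neq0$ now counted among the variables $y$. Keep $Q_1$ acting on both pairs, and apply (C) with $k=1$ to $G$, to $R^\zeta\nabla_{\rho_2}G^c$, and to $R^{\zeta+\delta}(Q_1G-G^1)$. The operator $B$ of the second pair is now part of $V$. It acts on $\nabla_{\rho_2}G^c$ as a matrix operator, which does not affect the proof of (C). The last source involves $G^c$ only through $\nabla_{\rho_2}G^c$.

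We obtain $h(0)=O(R^\theta)$, together with the following.

- In Case I, $\nabla_{\rho_2}h(0)=-\chi(0)\nabla F_2(\rho_2)+o(1)$.
- In Case II, the part of $R^\zeta h(0)$ that is anisotropic in $\boldsymbol\rho_2$ is, up to $o(1)$, of spin two. Its component is $\Gamma(\mathbf e)\alpha(\rho_2)$, where $\alpha=\Theta(0,\rho_2)/\phi_\eta(0)$.

Up to $O(R^{-2})$, the operator $R^\zeta\mathcal S$ is a derivative in $\mathbf e$ plus a linear vector field in $\boldsymbol\rho_2$. Its spin-raising part is $\Gamma(\mathbf e)D$, with $D=\rho_2^{-1}\partial_{\rho_2}$. So in the limit $\eta\to0$ the component of spin $2n$ in $\boldsymbol\rho_2$ of $R^{n\zeta}\mathcal S^{n-1}A$ is

$$2\chi(0)\,\Gamma^nD^nF_2+o(1)\ \ \text{(Case I)},\qquad-2\,\Gamma^nD^{n-1}\alpha+o(1)\ \ \text{(Case II)}.$$

These leading terms vanish identically only if $F_2$, or $\alpha$, is a polynomial in $\rho_2^2$. But $F_2$ is positive and decays. Applying (C) to $R^\zeta G^1$ at the scale $\rho_2$ bounds $\alpha$ and its derivatives uniformly in $\eta$, and gives $\alpha=O(\rho_2^{2\zeta-\beta_2-2})$ at infinity. So any limit of $\alpha$ decays, and it is nonzero by (22). This proves statement 1.

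Statement 2 concerns the recursion alone. Analyticity follows from ellipticity. The inequality $f_1(0)>0$ is immediate in Case II, and follows from $Df_0>0$ and the maximum principle in Case I.

For $k=1$, any limit of $\lambda^{2n-\tau_n}f_n(\lambda\rho)$ as $\lambda\to\infty$ solves an Euler equation and is $O(\rho^{\tau_n-2n})$. This bound excludes both homogeneous solutions. Hence $f_n\sim c_n\rho^{\tau_n-2n}$, with

$$c_n=-\frac{\tau_{n-1}-2(n-1)}{I_{2n}(\tau_n)}\,c_{n-1}.\tag{23}$$

The numerator vanishes only if $n=2$ and $\tau_1=2$, that is, $\zeta=1$.

For $k=2$ it suffices to show that $f_n\not\equiv0$ implies $Df_n\not\equiv0$. This is clear for the starting functions. Otherwise suppose $Df_n\equiv0$, so that by symmetry $f_n=q(\rho_1)+q(\rho_2)$. If $\tau_n<4n$, then (10) makes $f_n$ decay in each variable separately, which forces $f_n\equiv0$.

There remains $n=1$ in Case I with $\zeta\ge4/3$. Let $U\propto r^{-\zeta}$ be the potential in (8). Applying $\partial_{\rho_1}\partial_{\rho_2}$ to (10) gives

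$$U'\otimes q'+q'\otimes U'=d^{-2}\,(1/a)'\otimes(1/a)'.$$

The right side has rank one, so $U'\propto(1/a)'$. This means $\zeta=\xi=1$, a contradiction.

For statement 3 we use $a\in[1,\infty)$ as the variable. The recursion becomes $\mathcal Hf_n=-\xi\,\partial_af_{n-1}$, where

$$\mathcal H=\partial_a\,\omega\,\partial_a+\xi(d+2l-2)\,a\,\partial_a-\frac{\xi\,l(l-1)}{d-1},\qquad\omega=\xi^2\big(a^2-a^{2-2/\xi}\big).$$

For $\zeta<1$ the exponent $2-2/\xi$ lies in $(0,1)$, so $(-1)^i\omega^{(i)}>0$ for $i\ge3$. With $q_j=(-\partial_a)^jf$, Leibniz's rule gives

$$(-\partial_a)^j\mathcal Hf=\mathcal H_jq_j+\sum_{i=3}^{j+1}\binom{j+1}{i}(-1)^i\omega^{(i)}q_{j+2-i}.\tag{24}$$

Here $\mathcal H_j$ is a second-order operator with leading coefficient $\omega$ and positive drift at $a=1$.

For small $\sigma>0$ the function $-\mathcal Ha^{-\sigma}$ is a positive combination of two negative powers of $a$. So (24) gives $\mathcal H_ja^{-\sigma-j}<0$. Now suppose that $-\mathcal Hf$ is strictly completely monotone and that $q_j=o(a^{-\sigma-j})$ for all $j$. If the lower $q_i$ are positive, then (24) gives $\mathcal H_jq_j<0$. Hence $q_ja^{\sigma+j}$ has no nonpositive minimum, and $q_j>0$. Thus $f$ is strictly completely monotone.

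The function $\partial_af_0\propto a^{\zeta/\xi-1}$ is completely monotone, and $\tau_n<2n$ supplies the required decay. By induction $(-1)^{n-1}f_n$ is strictly completely monotone in $a$. This proves statement 3. For $\zeta<1$ it gives the monotone matching across $\eta$ that was assumed in [4].

We can now read off the scaling of the local fields. Differentiating (11) at $\rho=0$ gives

$$\langle L_{l,p}(\mathbf y_1)\,T(\mathbf x_3)\cdots T(\mathbf x_N)\rangle=\eta^{\tau_n-l-2p}\big[C_{l,p}\,\mathcal S^{n-1}A+O(\eta^\delta)\big].\tag{25}$$

For every $l$ and $\zeta\neq1$, some $C_{l,p}$ is nonzero. For $\zeta<1$ all the $C_{l,0}$ are nonzero. When $l\ge4$ we have $\tau_n<l<\beta_l$, so for $\zeta<1$ the four-point correlations of $L_{l,0}$ diverge as $\eta\to0$, whereas the exponents $\beta_l$ would make them vanish. The total derivatives that distinguish (4) from the fields of [4] contribute only $O(1)$. In the inertial range the spin-$l$ part of $u$ scales as $\rho^{\tau_n}$. For one fused pair, the exponent $\beta_l$ leads only when $l=2$ and $\beta_2\le2\zeta$.

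For two fields in Case I, which includes Kolmogorov scaling, we obtain

$$\kappa^2\langle L_{l,p}(\mathbf R)L_{l,p'}(0)\rangle=\eta^{4-2l-2p-2p'}\Big(\frac\eta R\Big)^{l\zeta/2}\Big[C_{l,p,p'}\,\Gamma(\hat{\mathbf R})^{l/2}\,\langle\epsilon(\mathbf R)\epsilon(0)\rangle+O(\eta^\delta)\Big].\tag{26}$$

The constants depend only on $d$, $\zeta$ and the indices. For each $l$ they are not all zero, and $C_{2,0,0}>0$. This is the precise form of the double anomaly: the inner scale enters with the exponent $l\zeta/2$, and the outer scale enters exactly as it does in the dissipation correlation (1). The ultraviolet exponents fail to add because a single velocity correlator raises the spins of both fields at once.

Several questions remain open. The limit $\eta\to0$ was taken at fixed $R$ and $L$, and we have not computed $\mu$. At the borderline $(k+1)\zeta=k\beta_2$, and at $k=1$, $\zeta=1$, $l\ge4$, we have proved only upper bounds. The amplitudes were shown to be nonzero only for $N=4$. We have not treated two unequal spins or the fusion of more than two points.

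For Navier–Stokes turbulence we offer only a comment. The authors of [4] guessed a relative factor close to $(\eta/R)^{2/3}$ for a spin-two field, which is Lumley's estimate for one action of the strain. Our result shows that in the scalar model this mechanism outweighs the zero modes of high spin. It suggests that the ultraviolet exponents of high-spin velocity fields may likewise form an arithmetic sequence, spaced by the exponent of the turnover time.

---

[1] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968); Phys. Rev. Lett. **72**, 1016 (1994).

[2] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995).

[3] M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **52**, 4924 (1995); chao-dyn/9503001.

[4] V. L'vov, E. Podivilov and I. Procaccia, *Scaling Behavior in Turbulence is Doubly Anomalous*, chao-dyn/9601001.

[5] A. L. Fairhall, O. Gat, V. L'vov and I. Procaccia, Phys. Rev. E **53**, 3518 (1996); chao-dyn/9504010.

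[6] L. Ts. Adzhemyan, N. V. Antonov and A. N. Vasil'ev, Phys. Rev. E **58**, 1823 (1998); chao-dyn/9801033.

[7] I. Arad, V. L'vov, E. Podivilov and I. Procaccia, Phys. Rev. E **62**, 4904 (2000); chao-dyn/9907017.

[8] V. Hakulinen, Commun. Math. Phys. **235**, 1 (2003); math-ph/0210001.

[9] T. D. Drivas, L. Galeati and U. Pappalettera, arXiv:2509.10211.

[10] M. Bagnara and U. Pappalettera, arXiv:2612.46979.

[11] J. L. Lumley, Phys. Fluids **10**, 855 (1967).

[12] G. Falkovich and A. Fouxon, Phys. Rev. Lett. **94**, 214502 (2005); nlin/0501006.

[13] C. B. Morrey and L. Nirenberg, Commun. Pure Appl. Math. **10**, 271 (1957).
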